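\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rmod}[1]{\ (\mathrm{mod}\ #1)}

\title[Squarefree numbers in progressions by the box principle]
{Squarefree numbers in arithmetic progressions by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Nunes's asymptotic formula for squarefree
numbers in arithmetic progressions to squarefree moduli. The Burgess-type
estimate behind the original proof is replaced by a direct count of triples of
solutions to a congruence, with no exponential sums. The same argument raises
the exponent of distribution from $25/36$ to $7/10$.
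\end{abstract}

\maketitle

\section{Introduction}

Write $\mu$ for the M\"obius function, so that $\mu^2$ is the indicator
function of the squarefree numbers. For coprime integers $a$ and $q\geq 1$, the
distribution of these numbers in the class $a$ modulo $q$ is measured by
\[
E(X,q,a):=\sum_{\substack{k\leq X\\ k\equiv a\rmod q}}\mu^2(k)
-\frac{1}{\varphi(q)}\sum_{\substack{k\leq X\\ (k,q)=1}}\mu^2(k).
\]
The problem is to show that this is much smaller than $X/q$ for $q$ as large as
possible. In what follows $\epsilon$ and $\eta$ are arbitrary positive numbers,
and implied constants depend at most on them.

The range $q\leq X^{2/3-\epsilon}$ goes back to Prachar \cite{Prachar}, whose
error term was sharpened by Hooley \cite{Hooley}. Nunes replaced $2/3$ by
$13/19$ for prime moduli \cite{NunesLarge}, and then by $25/36$ for all
squarefree moduli \cite[Theorem 1.1]{NunesNote}. Mangerel \cite{Mangerel}
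reached $196/261$ for squarefree moduli having only small prime factors. Our
purpose is to give a simple proof of the theorem of \cite{NunesNote}. Since
$7/10>25/36$, that theorem is contained in the following one.

\begin{thm}\label{main}
For each $\epsilon>0$ there is a $\delta=\delta(\epsilon)>0$ with the following
property. If $X\geq 2$, $q$ is squarefree, $(a,q)=1$ and
\[
q\leq X^{\frac{7}{10}-\epsilon},
\]
then
\[
\sum_{\substack{k\leq X\\ k\equiv a\rmod q}}\mu^2(k)
=\frac{1}{\varphi(q)}\sum_{\substack{k\leq X\\ (k,q)=1}}\mu^2(k)
+O\left(\frac{X^{1-\delta}}{q}\right).
\]
\end{thm}

A related problem is to bound $n(q,a)$, the least positive squarefree number in
the class $a$ modulo $q$. After the work of Prachar, which gives the exponent
$3/2+\epsilon$, Heath-Brown \cite{HBleast} proved that
$n(q,a)\ll q^{13/9+\epsilon}$. Nunes \cite{NunesNote} lowered $13/9$ to $36/25$
for squarefree $q$. Theorem \ref{main} lowers it a little further.

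\begin{cor}\label{least}
If $q$ is squarefree and $(a,q)=1$, then
$n(q,a)\ll q^{\frac{10}{7}+\epsilon}$.
\end{cor}

The difficulty in both problems is to count the solutions of
\begin{equation}\label{cong}
mn^2\equiv a\pmod q,\qquad 1\leq m\leq M,\quad 1\leq n\leq N,
\end{equation}
when $M$ and $N$ are near $q^{1/2}$, where the Weil bound is no better than the
trivial one. For this, \cite{NunesNote} quotes a theorem of Pierce
\cite[Theorem 4]{Pierce}, which extends the main estimate of \cite{HBleast} and
is proved by combining the method of Burgess \cite{Burgess} with mean values of
exponential sums. In suitable ranges, two applications of that theorem give the
bounds $M^{2/3}N^{1/4}q^{\eta}$ and $M^{1/4}N^{2/3}q^{\eta}$, and Nunes
interpolates between them. We use a single estimate instead, which holds for
all $M$ and $N$ and which we prove from scratch.

\begin{lem}\label{key}
Let $q$ be squarefree, $(a,q)=1$ and $M,N\geq 1$. Let $R(M,N)$ be the number of
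integers $n$ for which \eqref{cong} has a solution $m$. Then
\[
R(M,N)\ll (qN)^{\eta}\left(M^{\frac38}N^{\frac12}
+M^{\frac12}Nq^{-\frac13}\right).
\]
\end{lem}

For $M=N=q^{1/2}$ this gives the exponent $7/16$, against $11/24$ from Pierce's
theorem. The idea is as follows. Modulo any prime $p$ somewhat smaller than
$R(M,N)$, many of the integers $n$ fall into congruent triples. The three
corresponding values of $m$ satisfy a linear relation with small coefficients,
and this makes $p/n$ a root modulo $q$ of one of a small number of quartic
polynomials. It only remains to count the roots.

Sorting a variable into classes modulo an auxiliary prime, averaging over the
prime and using the spacing of the resulting fractions are ideas taken from
\cite{Burgess,HBleast,Pierce}. The small linear relation is the simplest case
of Siegel's lemma, a familiar means of slicing a counting problem (see for
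instance \cite{HBcubic}). What we add is the observation that these two devices
suffice by themselves. The reduction in Sections \ref{first} and \ref{dyadic}
is the classical one, and is a shortened form of that in \cite{NunesNote}.

The only estimates we take for granted are the bounds $\tau(q)\ll q^{\eta}$ and
$q/\varphi(q)\ll q^{\eta}$, where $\tau$ is the divisor function, and
Chebyshev's theorem that $(P,2P]$ contains $\gg P/\log 2P$ primes for
$P\geq 1$.

\section{First reductions}\label{first}

Fix a squarefree $q\leq X$ and an integer $a$ prime to $q$, and write
$E=E(X,q,a)$. A bar denotes the inverse modulo $q$. Inserting
$\mu^2(k)=\sum_{mn^2=k}\mu(n)$ in the definition of $E$, we find that
\begin{equation}\label{expand}
E=\sum_{\substack{n\leq X^{1/2}\\ (n,q)=1}}\mu(n)\,\Delta(X/n^2,a\bar n^2),
\end{equation}
where
\[
\Delta(x,b):=\sum_{\substack{1\leq m\leq x\\ m\equiv b\rmod q}}1
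-\frac{1}{\varphi(q)}\sum_{\substack{1\leq m\leq x\\ (m,q)=1}}1 .
\]
Both terms of $\Delta(x,b)$ lie in $[0,1]$ for $0\leq x<q$, and both increase
by $1$ when $x$ increases by $q$. Hence $|\Delta(x,b)|\leq 1$ for all
$x\geq 0$. If the first sum is empty, we also have
$|\Delta(x,b)|\leq x/\varphi(q)$.

Let $\mathcal B$ be the set of integers $n>X^{3/10}$ such that
$mn^2\equiv a\pmod q$ for some $m$ with $1\leq m\leq X/n^2$. In \eqref{expand}
we use the first bound for $\Delta$ when $n\leq X^{3/10}$ or $n\in\mathcal B$,
and the second for all other $n$. Thus
\begin{equation}\label{EB}
|E|\leq X^{\frac{3}{10}}+\#\mathcal B
+\frac{X}{\varphi(q)}\sum_{n>X^{3/10}}\frac{1}{n^2}
\ll X^{\frac{3}{10}}+\#\mathcal B+X^{\frac{7}{10}+\eta}q^{-1}.
\end{equation}

\section{Passing to dyadic boxes}\label{dyadic}

The set $\mathcal B$ lies in $(X^{3/10},X^{1/2}]$, so it is covered by
$O(\log X)$ intervals $(N/2,N]$ with $X^{3/10}\leq N\leq 2X^{1/2}$. Such an
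interval contains at most $R(M,N)$ elements of $\mathcal B$, where
$M=4X/N^2\geq 1$. For these values of $M$ and $N$ we have
\[
M^{\frac38}N^{\frac12}\ll X^{\frac38}N^{-\frac14}\leq X^{\frac{3}{10}}
\qquad\text{and}\qquad M^{\frac12}N=2X^{\frac12}.
\]
As $\eta$ is arbitrary, Lemma \ref{key} and \eqref{EB} therefore give
\begin{equation}\label{final}
E\ll X^{\eta}\left(X^{\frac{3}{10}}+X^{\frac12}q^{-\frac13}
+X^{\frac{7}{10}}q^{-1}\right).
\end{equation}

\section{Proving Lemma \ref{key}}

Let $\mathcal A$ be the set counted by $R(M,N)$, and write $\#\mathcal A=8P$.
We may assume that $P\geq N^{1/2}$, since otherwise the lemma is trivial. Let
$T$ be the number of pairs $(p,\mathcal T)$ in which $p\in(P,2P]$ is a prime
and $\mathcal T$ is a three-element subset of $\mathcal A$ contained in a
single nonzero class modulo $p$. We bound $T$ from below and from above.

\subsection*{There are many triples}
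Fix a prime $p\in(P,2P]$. Discard the multiples of $p$ from $\mathcal A$; there
are at most $N/p\leq P$ of them. In each nonzero class modulo $p$, arrange the
elements of $\mathcal A$ in disjoint triples with at most two left over. This
loses at most $2p\leq 4P$ further elements. At least $3P$ elements remain, and
they form at least $P$ triples. Summing over $p$, we obtain
\begin{equation}\label{lower}
T\gg \frac{P^2}{\log 2P}.
\end{equation}

\subsection*{Each triple gives a root of a quartic}
Take a pair $(p,\mathcal T)$ with $\mathcal T=\{n_0,n_1,n_2\}$, and choose
integers $m_i\in[1,M]$ with $m_in_i^2\equiv a\pmod q$. Note that all the $m_i$
and $n_i$ are prime to $q$.

Put $C=2M^{1/2}$. The cube $[0,C]^3$ contains more than $C^3=4CM$ integer
points, and on them the form $x_0m_0+x_1m_1+x_2m_2$ takes at most
$3CM+1\leq 4CM$ values. Subtracting two points with the same value, we get
integers $c_0,c_1,c_2$, not all zero, such that
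\begin{equation}\label{relation}
c_0m_0+c_1m_1+c_2m_2=0,\qquad |c_i|\leq C.
\end{equation}
Number the elements of $\mathcal T$ so that $c_0\neq 0$. Define integers
$h_1,h_2$ and a class $t$ modulo $q$ by
\begin{equation}\label{param}
n_1=n_0+h_1p,\qquad n_2=n_0+h_2p,\qquad p\equiv tn_0\pmod q,
\end{equation}
so that $0<|h_i|\leq N/P$. For $i=1,2$ we have
$n_i\equiv n_0(1+h_it)\pmod q$, and so the congruence
$m_0n_0^2\equiv m_in_i^2\pmod q$ becomes
\[
m_0\equiv m_i(1+h_it)^2\pmod q.
\]
Multiplying \eqref{relation} by $\bar m_0(1+h_1t)^2(1+h_2t)^2$, we arrive at
\begin{equation}\label{quartic}
c_0(1+h_1t)^2(1+h_2t)^2+c_1(1+h_2t)^2+c_2(1+h_1t)^2\equiv 0\pmod q.
\end{equation}
In this way we attach to each pair $(p,\mathcal T)$ one \emph{label}
$(c_0,c_1,c_2,h_1,h_2,t)$.

\subsection*{There are few labels}
Fix $c_0,c_1,c_2,h_1,h_2$. The left side of \eqref{quartic} is a quartic
polynomial in $t$ with leading coefficient $c_0h_1^2h_2^2$. Modulo a prime
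$\ell\mid q$ it has at most $4$ roots if $\ell\nmid c_0h_1h_2$, and at most
$\ell$ roots in any case. As $q$ is squarefree, the Chinese remainder theorem
leaves at most
\[
\tau(q)^2\,(c_0,q)(h_1,q)(h_2,q)
\]
possibilities for $t$. Now $c_0$, $h_1$ and $h_2$ are nonzero, and for every
$H>0$ we have
\[
\sum_{0<|h|\leq H}(h,q)\leq\sum_{d\mid q}d\cdot\frac{2H}{d}=2H\tau(q).
\]
The number of labels is therefore
\begin{equation}\label{labels}
\ll \tau(q)^5C^3(N/P)^2\ll\tau(q)^5M^{\frac32}N^2P^{-2}.
\end{equation}

\subsection*{Each label is used rarely}
Fix a label. By \eqref{param}, a pair $(p,\mathcal T)$ with this label is
determined by $n_0$ and $p$. It is thus determined by the fraction
$n_0/p\in[0,N/P]$, which is in lowest terms because $p\nmid n_0$. If $n_0/p$
and $n_0'/p'$ are two such fractions, then
\[
n_0p'-n_0'p\equiv n_0tn_0'-n_0'tn_0\equiv 0\pmod q.
\]
Distinct fractions are therefore at least $q/(4P^2)$ apart, and the label
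belongs to at most $1+4NP/q$ pairs.

\medskip

Combining this with \eqref{lower} and \eqref{labels}, and recalling that
$P\leq N$, we conclude that
\[
P^4\ll (qN)^{\eta}M^{\frac32}N^2\left(1+\frac{NP}{q}\right).
\]
If $NP\leq q$, this gives $P\ll (qN)^{\eta}M^{3/8}N^{1/2}$. If $NP>q$, it gives
$P^3\ll(qN)^{\eta}M^{3/2}N^3q^{-1}$, whence
$P\ll (qN)^{\eta}M^{1/2}Nq^{-1/3}$. Since $R(M,N)=8P$, the lemma follows. \qed

\section{Conclusion}

Suppose that $q\leq X^{7/10-\epsilon}$. Then $X^{1/2}q^{2/3}\leq X^{29/30}$,
and \eqref{final} yields
\[
qE\ll X^{\eta}\left(X^{1-\epsilon}+X^{\frac{29}{30}}\right).
\]
Theorem \ref{main} follows on taking
$\eta=\delta=\frac12\min\left(\epsilon,\frac{1}{30}\right)$.

For Corollary \ref{least}, observe that $q\leq X$ has $O(\log X)$ prime
factors. Counting only the primes not dividing $q$, we see that the main term
in Theorem \ref{main} is $\gg X/(q\log X)$ for large $X$. It therefore exceeds
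the error term when $X=Kq^{10/7+\epsilon}$ and $K$ is large enough in terms of
$\epsilon$. For this value of $X$ we have $n(q,a)\leq X$, as required.

\end{document}
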